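\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[de]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PD}{\mathbb{P}\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\btau}{\boldsymbol{\tau}}

\title{The boundary of a deformation space of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
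Let $\D$ be the deformation space of an irreducible cocompact action of a countable group on a simplicial tree with finitely generated edge stabilizers, restricted to a family $\A$ of allowed edge groups. Under an ascending chain condition, which is automatic when $\D$ is finite-dimensional, we show that the closure of $\PD$ for the axes topology consists of the \emph{very small} trees: every arc stabilizer lies in $\A$ or is the stabilizer of an oriented axis, and tripod stabilizers lie in $\A$. The closure always has the same topological dimension as $\PD$. When this dimension is finite, the boundary has codimension $1$ or $2$. Both values occur, and the codimension is $1$ if edge groups are unrestricted. This extends Horbez's theorems on free products, which correspond to trivial edge groups.
\end{abstract}

\section*{Introduction}

Let $G$ be a countable group acting on a simplicial tree $S$, minimally, without inversions, and with finitely many orbits of edges. We assume throughout that $S$ is irreducible and that its edge stabilizers are finitely generated. Subgroups and elements of $G$ that fix a point of $S$ are called \emph{peripheral}. We fix a family $\A$ of peripheral subgroups that contains the edge stabilizers of $S$ and is stable under conjugating and passing to subgroups. The \emph{deformation space} $\D$ is the set of minimal metric simplicial $G$-trees whose elliptic subgroups are exactly the peripheral ones, and whose edge stabilizers lie in $\A$.

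These spaces were introduced by Forester \cite{For02}, and their topology was studied by Clay \cite{Cla05} and by Guirardel and Levitt \cite{GL07a}. They include Culler and Vogtmann's outer space $CV_N$ \cite{CV86}, the outer space of a free product \cite{GL07b}, the fixed point sets of finite subgroups of $\text{Out}(F_N)$ in $CV_N$ \cite{KV93}, and spaces of JSJ decompositions. Translation lengths embed the projectivized space $\PD$ into $\mathbb{PR}^G$. Our purpose is to determine its closure $\overline{\PD}$, and the dimension of this closure.

For $CV_N$, the closure is the space of very small $F_N$-trees, by work of Cohen and Lustig \cite{CL95}, Bestvina and Feighn \cite{BF94}, and Horbez \cite{Hor17}. Its dimension is $3N-4$ \cite{BF94}, and Gaboriau and Levitt proved that the boundary has dimension $3N-5$ \cite{GL95}. Horbez \cite{Hor17} extended these statements to free products, that is, to the case $\A=\{1\}$. We know of no earlier description of the closure for general nontrivial edge groups, even for virtually free groups. Guirardel's theorem \cite{Gui98} approximates stable actions of finitely presented groups by simplicial ones, but not inside a prescribed deformation space. Fioravanti's recent finiteness results for $\R$-trees with large arc stabilizers \cite{Fio26} concern branch points and point stabilizers.

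Given a nonperipheral element $c$, let $E^+(c)$ be the group of elements that preserve the axis of $c$ in $S$ and its orientation. We call an action of $G$ on an $\R$-tree \emph{very small} if peripheral subgroups are elliptic, every arc stabilizer either belongs to $\A$ or is equal to some $E^+(c)$, and tripod stabilizers belong to $\A$. For $\A=\{1\}$ this is the definition of \cite{Hor17}. We say that $\D$ is \emph{Noetherian} if no infinite strictly increasing sequence in $\A$ starts with an edge stabilizer of $S$.

\begin{mainthm}\label{thm-closure}
If $\D$ is Noetherian, and in particular if $\PD$ is finite-dimensional, then $\overline{\PD}$ is compact and is the set of projective length functions of nontrivial minimal very small trees.
\end{mainthm}

This applies whenever $G$ is hyperbolic and $\A$ consists of virtually cyclic groups. It therefore covers outer spaces of virtually free groups, and Stallings--Dunwoody and JSJ deformation spaces of hyperbolic groups. It also applies to generalized Baumslag--Solitar groups with no nontrivial integral modulus, whose deformation spaces have finitely many orbits of simplices \cite[Section 8]{GL07a}. The statement is false without the chain condition (Example \ref{ex-ascending}), and we do not describe the closure in that case.

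For the dimension, no chain condition is needed.

\begin{mainthm}\label{thm-dim}
The spaces $\PD$ and $\overline{\PD}$ have the same topological dimension. If this dimension is a finite number $n$, then the boundary $\overline{\PD}\smallsetminus\PD$ has dimension $n-1$ or $n-2$. It has dimension $n-1$ if $\A$ consists of all peripheral subgroups, or of the trivial group only. There are examples where it has dimension $n-2$.
\end{mainthm}

More precisely, the translation lengths of a very small tree span a $\Q$-vector space of dimension at most $n+1$, and equality is only possible for trees in $\D$. Theorem \ref{thm-closure} also has the following consequence for the classical outer space.

\begin{maincor}\label{cor-fixed}
Let $N\ge 2$, let $\Phi$ be a finite subgroup of $\text{\rm Out}(F_N)$, and let $G$ be its preimage in $\text{\rm Aut}(F_N)$. A tree $T\in\overline{CV_N}$ fixed by $\Phi$ is a limit of points of $CV_N$ fixed by $\Phi$ if and only if, for every nontrivial $c\in F_N$, the stabilizer in $G$ of every arc fixed by $c$ is the centralizer of $c$. This always holds if $\Phi$ has odd order, and it can fail if $\Phi$ has order $2$.
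\end{maincor}

The proofs in \cite{Hor17} use the classification of minimal components given by the Rips machine, an induction on the Kurosh rank, and an index formula. We replace these by two arguments. The first is a continuity argument. We reach a geometric tree by widening the bands of a band complex one at a time, and we show that the set of times at which the dual tree can be approximated is open and closed. The second is to equip the approximating trees with signed weights that reproduce the distances of the limit exactly. This bounds the $\Q$-rank with no index formula.

Several ingredients come from earlier work. Geometric trees are adapted from \cite{GL95,LP97,Hor17}, and bounding the dimension by the $\Q$-rank is the method of \cite{GL95}. Lemma \ref{lem-slide} is a form of Guirardel's Reduction Lemma \cite[Section 4]{Gui98}. Lemma \ref{lem-graft} develops Horbez's idea of folding an edge along an axis \cite[Section 5.1]{Hor17}, which itself reinterprets the twists of \cite{CL95}.

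Section \ref{sec-back} fixes notation, and Section \ref{sec-limit} shows that limits are very small. Geometric trees are studied in Section \ref{sec-geom}, and used in Section \ref{sec-approx} to approximate very small trees. Dimensions are computed in Section \ref{sec-dim}. Section \ref{sec-ex} contains the two examples and the proof of Corollary \ref{cor-fixed}.

\section{Background}\label{sec-back}

\subsection{Deformation spaces}

A \emph{$G$-tree} is an $\R$-tree $T$ with an isometric action of $G$. We refer to \cite{CM87} for the basic theory. An \emph{arc} is a nondegenerate segment $I$, and $\mathring I$ is its interior. Stabilizers of arcs and tripods are pointwise stabilizers. For every $x\in T$, the translation length of $g$ is
\begin{equation}\label{eq-length}
\|g\|_T=\max\{0,\ d(x,g^2x)-d(x,gx)\}.
\end{equation}
A $G$-tree is \emph{irreducible} if there are two hyperbolic elements with disjoint axes. A minimal irreducible $G$-tree is determined by its length function \cite{CM87}.

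Let $\Sc$ be the class of all simplicial $G$-trees without inversions, minimal or not, whose elliptic subgroups are the peripheral ones and whose edge stabilizers lie in $\A$. The tree $S$ maps equivariantly to any $R\in\Sc$. Hence the minimal subtree $R^{\min}$ is cocompact, and it belongs to $\D$ for any invariant choice of edge lengths.

A vertex of a minimal simplicial tree is \emph{natural} if it has valence at least $3$, or if its stabilizer exchanges its two edges. The natural vertices cut the tree into \emph{natural edges}. If an irreducible tree has $k$ orbits of natural edges, then varying their lengths gives a $(k-1)$-dimensional simplex in $\mathbb{PR}^G$.

For nonperipheral $c$, let $E(c)$ be the setwise stabilizer of the axis of $c$ in $S$, and $E^0(c)\in\A$ its pointwise stabilizer. Then $E^+(c)=E^0(c)\rtimes\mathbb{Z}$, and every peripheral subgroup of $E^+(c)$ lies in $E^0(c)$. In any $R\in\Sc$, the fixed point set of $E^0(c)$ is $c$-invariant, so it contains the axis of $c$. It follows that $E(c)$ preserves this axis. Each element of $E^+(c)$ translates it by a rational multiple of $\|c\|_R$ that does not depend on $R$, and the other elements of $E(c)$ reflect it.

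\begin{lemma}\label{lem-end}
Assume that $\D$ is Noetherian. Let $\xi$ be an end of the axis of $c$ in $S$. If $\xi$ is fixed by an edge stabilizer of $S$, then the stabilizer of $\xi$ is $E^+(c)$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ is attracting. Let $\rho$ be a ray of the axis going to $\xi$, and let $N_i\in\A$ be the pointwise stabilizer of $c^i\rho$. Then $N_i\subseteq N_{i+1}=cN_ic^{-1}$, and $N_i$ contains an edge stabilizer for large $i$. So $N_i=N_{i+1}$ for some $i$, hence for all $i\in\mathbb{Z}$. Thus any element that fixes a ray going to $\xi$ fixes the whole axis. If $g$ fixes $\xi$, this applies to $gcg^{-1}c^{-1}$. Therefore $gcg^{-1}$ has the same oriented axis as $c$, and $g\in E^+(c)$.
\end{proof}

\subsection{Very small trees}

An arc is \emph{stable} if all its subarcs have the same stabilizer.

\begin{lemma}\label{lem-vs}
Let $T$ be a minimal $G$-tree in which peripheral subgroups are elliptic.
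\begin{enumerate}
\item Every arc is a finite union of arcs, each fixed by an edge stabilizer of $S$.
\end{enumerate}
Assume in addition that $T$ is very small.
\begin{enumerate}
\setcounter{enumi}{1}
\item If a nonperipheral element $c$ fixes an arc, then $\Fix(c)$ is an interval, and all its arcs have stabilizer $E^+(c)$. Every peripheral subgroup that fixes an arc lies in $\A$.
\item If $\D$ is Noetherian, then every arc contains a stable arc. Moreover, every arc $[p,q]$ has an initial segment which is fixed by each element that fixes some initial segment.
\item If $T$ is not a point, then it is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an equivariant map $S\to T$ that is linear on edges. It is onto, every arc is covered by the images of finitely many edges, and $G_e$ fixes the image of $e$.

(2) This follows from the definition, since $c\in E^+(c')$ implies $E^+(c')=E^+(c)$.

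(3) Consider a decreasing sequence of arcs, the first of which is fixed by an edge stabilizer of $S$. By (2) and the chain condition, their stabilizers are eventually constant. Together with (1), this gives both statements.

(4) Otherwise a subgroup of index at most $2$ fixes an end of $T$, and finitely generated subgroups of its commutator subgroup fix arcs. One of these is a nonabelian free group acting freely on $S$. No arc stabilizer contains such a group.
\end{proof}

\emph{In Sections \ref{sec-limit}, \ref{sec-geom} and \ref{sec-approx}, we assume that $\D$ is Noetherian.}

\section{Limits of trees in $\D$ are very small}\label{sec-limit}

\begin{prop}\label{prop-limit}
The space $\overline{\PD}$ is compact, and each of its points is represented by a minimal very small tree.
\end{prop}

\begin{proof}
For each vertex $v$ of $S$ there is a finite set $Z_v\subseteq G_v$ which has the same fixed points as $G_v$ in every $R\in\D$. Indeed, exhaust $G_v$ by an increasing sequence of finitely generated subgroups, starting with an edge stabilizer. If one of them is not in $\A$, it fixes a single point of $R$. Otherwise the sequence stabilizes, and $G_v$ is finitely generated. The projection of any $y\in R$ to $\Fix(G_v)$ is then the midpoint of $[y,zy]$ for some $z\in Z_v$.

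Fix representatives $v$ of the orbits of vertices. Let $Z$ be a finite set containing $1$, a nonperipheral element and the sets $Z_v$, such that $Z$ and the groups $G_v$ generate $G$. Scale $R\in\D$ so that $\max_{z,z'\in Z}\|zz'\|_R=1$. The axes or fixed point sets of the elements of $Z$ are pairwise at distance at most $1/2$, so some point $b\in R$ is within $1/4$ of all of them. Every element of $Z$, and hence of each $G_v$, moves $b$ by at most $2$. So $d(b,gb)$ is bounded in terms of $g$ only, which proves compactness.

By \eqref{eq-length}, a point of $\overline{\PD}$ is represented by the minimal subtree $T$ of an ultralimit of such pointed trees $(R_n,b_n)$. Below, statements about $R_n$ hold for almost every $n$, and we represent $y\in T$ by points $y_n\in R_n$. For some $z\in Z_v$, the midpoint of $[y,zy]$ is fixed by $G_v$. Hence peripheral subgroups are elliptic in $T$.

Suppose that a nonperipheral element $c$ fixes $y\in T$. Then $\|c\|_{R_n}$ and the distance from $y_n$ to the axis of $c$ tend to $0$. It follows that $E^+(c)$ fixes $\Fix(c)$, and that $\Fix(c)$ contains no tripod.

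Let $I$ be an arc of $T$. Choose a subarc $[p,q]$ fixed by an edge stabilizer of $S$, and let $Q$ be the stabilizer of $[p,q]$. Assume first that all elements of $Q$ are peripheral. Every finitely generated subgroup of $Q$ is then elliptic in $R_n$, and has fixed points close to $p_n$ and to $q_n$. So it fixes an edge and lies in $\A$. By the chain condition, $Q\in\A$.

Assume now that $Q$ contains a nonperipheral element $c$. Any two elements of $Q$ act on the middle part of $[p_n,q_n]$ as small translations, so their commutator is peripheral. If $g$ fixes neither end of the axis of $c$ in $S$, then $gc^mg^{-1}c^{-m}$ is nonperipheral for large $m$. So each element of $Q$ fixes one of these two ends, and hence $Q$ fixes one of them. By Lemma \ref{lem-end}, $Q\subseteq E^+(c)$. The stabilizer of $I$ is thus either contained in $E^0(c)$, or contains a nonperipheral element of $E^+(c)$. In the latter case it equals $E^+(c)$, by the previous observation on fixed point sets.

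Finally, a tripod stabilizer is a subgroup of an arc stabilizer and has no nonperipheral element, so it lies in $\A$.
\end{proof}

\section{Geometric trees}\label{sec-geom}

In this section, $T$ is a minimal very small tree. A \emph{cell} of $S$ is a vertex or an edge. For each cell $s$, we choose equivariantly a point $x_s\in T$ fixed by $G_s$.

\subsection{Band systems and their dual trees}

\begin{de}
A \emph{band system} $\Sigma$ is an equivariant family of subtrees $K_s\subseteq T$, indexed by the cells of $S$, such that $K_s$ is the union of the $G_s$-translates of finitely many segments issuing from $x_s$, and $K_e\subseteq K_v$ whenever $v$ is an endpoint of $e$. The \emph{height} of a point of $K_s$ is its distance to $x_s$.
\end{de}

Let $\overline K_s$ be the closure of $K_s$ in $T$. Gluing two $\R$-trees along a common closed subtree gives an $\R$-tree in which both embed. So, by taking a copy of $\overline K_v$ for each vertex $v$ and gluing adjacent copies along the subtrees $\overline K_e$, we get a $G$-tree $T_\Sigma$. We write $[z,v]$ for the image of $z\in\overline K_v$. We have $[z,v]=[z',v']$ if and only if $z=z'$ and $z\in\overline K_e$ for all edges $e$ between $v$ and $v'$. The vertices $v'$ with $[z,v']=[z,v]$ span a subtree of $S$, the \emph{support} of $[z,v]$.

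Let $e_1,\dots,e_m$ be the edges from $v$ to $v'$. Put $z_0=z$, and let $z_i$ be the projection of $z_{i-1}$ to $\overline K_{e_i}$. Then
\begin{equation}\label{eq-dist}
d([z,v],[z',v'])=d(z_0,z_1)+\dots+d(z_{m-1},z_m)+d(z_m,z').
\end{equation}
Any family of $1$-Lipschitz maps on the $\overline K_v$ that agree on the $\overline K_e$ induces a $1$-Lipschitz map on $T_\Sigma$. In particular, there are equivariant $1$-Lipschitz maps $T_\Sigma\to T_{\Sigma'}\to T$ whenever $\Sigma\subseteq\Sigma'$.

Every band system can be enlarged so that $z\in K_s$ for finitely many given pairs $(z,s)$. Hence, for any finite family of pairs $(z^i,v^i)$ and any finite set $F\subseteq G$, all sufficiently large band systems satisfy
\begin{equation}\label{eq-lift}
d([z^i,v^i],g[z^j,v^j])=d_T(z^i,gz^j)\qquad\text{for all }i,j\text{ and all }g\in F.
\end{equation}

Let $e=uv$ be an edge, and let $y:[0,\tau]\to K_u\cap K_v$ be a geodesic with $y(0)=x_e$. For $t\in[0,\tau]$, let $\Sigma_t$ be obtained from $\Sigma$ by equivariantly replacing $K_e$ with
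$$K_e(t)=K_e\cup G_e\cdot y([0,t]).$$
We call $(\Sigma_t)$ a \emph{widening}, and write $T_t=T_{\Sigma_t}$. If $\Sigma\subseteq\Sigma'$ have the same vertex trees $K_v$, then finitely many widenings lead from $\Sigma$ to $\Sigma'$.

\begin{lemma}\label{lem-pl}
Along a widening, the distance from $[z,v]$ to $[z',v']$ is a continuous, piecewise affine function of $t$ with integer slopes.
\end{lemma}

\begin{proof}
Call a path in $T$ elementary if it consists of finitely many pieces, each constant or a unit speed geodesic. The projection of an elementary path $z(t)$ to a fixed closed subtree is elementary. So is its projection to $\overline{K_e(t)}$. Indeed, after subdividing, $z(t)$ stays on a fixed segment issuing from $x_e$, at some distance $h(t)$ from $x_e$. Its projection is the point of this segment at distance $\min\{h(t),\max\{a,\min\{t,b\}\}\}$ from $x_e$, for some constants $a,b$. The lemma now follows from \eqref{eq-dist}.
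\end{proof}

\subsection{The associated system of isometries}

The quotient $D_s=K_s/G_s$ is the union of the images of finitely many segments issuing from $x_s$. Each of these injects, and any two of them coincide along an initial interval and are disjoint afterwards. After deleting all points at finitely many \emph{singular heights}, $D_s$ becomes a finite disjoint union of open intervals parametrized by height. The following properties hold.
\begin{itemize}
\item[(L1)] Every arc in one of these intervals lifts to $K_s$. Two lifts differ by an element of $G_s$, obtained by matching their highest points.
\item[(L2)] If two points of $K_s$ have the same height, and the segment between them avoids the singular heights, then they are in the same $G_s$-orbit.
\end{itemize}
After adding finitely many singular heights for the edges, each interval of $D_e$ maps isometrically into an interval of $D_v$, for both endpoints $v$ of $e$. Let $D$ be the disjoint union of the intervals of the $D_v$, where $v$ ranges over orbit representatives. Each interval of each $D_e$, for $e$ in a set of orbit representatives, defines an isometry between two open subintervals of $D$. These are the generators of a finite \emph{system of isometries} $X$.

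For $z\in K_v$, the \emph{leaf} $L(z,v)$ is the component of $v$ in the subforest $\{s: z\in K_s\}$ of $S$. Its \emph{group} $H(z,v)$ consists of the elements that fix $z$ and preserve $L(z,v)$. If the $X$-orbit of the image of $z$ contains no image of a deleted point, then the graph of this orbit is $L(z,v)/H(z,v)$. By (L1), words in the generators are locally realized by elements of $G$:
\begin{itemize}
\item[(L3)] Let $I\subseteq K_v$ and $I'\subseteq K_{v'}$ be lifts of arcs of $D$. If $z\in\mathring I$ and $z'\in\mathring I'$ project to the same $X$-orbit, then some $g\in G$ sends $z'$ to $z$, sends a neighborhood of $z'$ in $I'$ into $I$, and satisfies $gv'\in L(z,v)$.
\end{itemize}

We need two classical results. Generators are \emph{independent} if no nontrivial reduced word in them restricts to the identity on an interval.

\begin{theo}\label{theo-glp}
Let $X$ be a finite system of isometries between open subintervals of a finite disjoint union $D$ of bounded open intervals.
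\begin{enumerate}
\item (Imanishi \cite{Ima79}, see \cite[Theorem 3.1]{GLP94}) After removing finitely many finite orbits, $D$ is a finite disjoint union of invariant sets $U$, each a finite union of open intervals, of one of two types. Either $U$ is a \emph{minimal component}: every orbit in $U$ is dense in $U$. Or $U$ is a \emph{family of finite orbits}: every orbit in $U$ meets each interval of $U$ once, and a generator that is defined at some point of such an interval maps it onto such an interval.
\item (Gaboriau--Levitt--Paulin \cite[Proposition 6.1]{GLP94}) If the generators are independent and all orbits are infinite, then the lengths of the domains of the generators add up to the length of $D$.
\end{enumerate}
\end{theo}

In (1), we have cut the twisted families of \cite{GLP94} along their middle orbit. We will also remove the finite orbits that contain the image of a deleted point.

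\subsection{Minimal components and families of finite orbits}

Let $U$ be a minimal component of $X$. Lift the intervals of $U$ to open arcs $I_k\subseteq K_{v_k}$. Restrict the generators to $U$, subdivide them so that their domains are intervals, and lift the corresponding intervals of the $D_e$ to open arcs $B_j\subseteq K_{e_j}$. Here the $v_k$ and $e_j$ are among the chosen orbit representatives. Denote by $e_j^\pm$ the endpoints of $e_j$.

\begin{lemma}\label{lem-minimal}
\begin{enumerate}
\item Every lift of an arc of $U$ is stable, and its stabilizer lies in $\A$.
\item For each $j$ and each sign, there are $g_j^{\pm}\in G$ and $k$ such that $g_j^\pm e_j^\pm=v_k$ and $g_j^\pm B_j\subseteq I_k$. So the generators are the maps $g_j^+(g_j^-)^{-1}:g_j^-B_j\to g_j^+B_j$, and every word in them defines an element of $G$.
\item Consider a nontrivial cyclically reduced word in which the range of each letter meets the domain of the cyclically next one. Then the corresponding element is nonperipheral.
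\item We have $\sum_j|B_j|=\sum_k|I_k|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem-vs}, some lift $I$ is stable. By minimality and (L3), every lift is covered by open arcs that can be translated into $I$. So it is stable, with stabilizer conjugate to that of $I$. Suppose that this stabilizer is $E^+(c)$, and let $z\in\mathring I$. There are infinitely many distinct points $gz$ such that $g$ maps a neighborhood of $z$ in $I$ into $I$. These elements $g$ normalize $E^+(c)$, so they lie in $E(c)$. But $E(c)z$ has at most two points, a contradiction.

(2) By (L1), each compact subarc of $B_j$ admits such an element. Two elements that work for nested subarcs agree on the smaller one, hence on all of $B_j$ by (1).

(3) Each letter corresponds to an edge of $S$. The word thus determines a bi-infinite path in $S$, shifted by the corresponding element. It is enough to show that this path does not backtrack. If it did, we would have $g_i^{\epsilon}e_i=g_j^{\epsilon'}e_j$ for two distinct pairs $(i,\epsilon)\ne(j,\epsilon')$ such that $g_i^{\epsilon}B_i$ and $g_j^{\epsilon'}B_j$ meet in the same $I_k$. Then $e_i=e_j$, and $\epsilon=\epsilon'$ as there are no inversions. The element $(g_j^\epsilon)^{-1}g_i^\epsilon\in G_{e_i}$ sends a point of $B_i$ into $B_j$. So $i=j$, a contradiction.

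(4) By (1) and (3), the generators are independent. Apply Theorem \ref{theo-glp}.
\end{proof}

\begin{lemma}\label{lem-family}
Let $J=[p,q]\subseteq K_v$ be an arc whose interior maps injectively into an interval of a family of finite orbits. Write $L_z=L(z,v)$ and $H_z=H(z,v)$, and order $J$ from $p$ to $q$. After replacing $J$ by an initial segment, the following hold.
\begin{enumerate}
\item If $z<z'$ in $\mathring J$, then $H_z$ fixes $[z,z']$, and we have $L_z\subseteq L_{z'}$ and $H_z\subseteq H_{z'}$.
\item Suppose that $H_z$ is equal to the same group $C$ for all $z\in\mathring J$. Then the open arc $[\mathring J,v]\subseteq T_\Sigma$ contains no branch point, and is disjoint from its translates by elements of $G\smallsetminus C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit of the image of $\mathring J$ consists of finitely many oriented intervals $J^i\subseteq D_{v_i}$. For each $J^i$ along which height increases, choose a lift to $K_{v_i}$. By Lemma \ref{lem-vs}(3), we can shorten $J$ so that all points of this lift have the same stabilizer in $G_{v_i}$.

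We claim that a lift to $K_{v_i}$ of a positively oriented subarc of $J^i$ is determined by its initial point. By (L1), two such lifts differ by an element of $G_{v_i}$ fixing this point. This element fixes the whole lift: because it fixes $x_{v_i}$ if height decreases, and by our choice of $J$ if height increases.

(1) We show, by induction on the distance from $v$, that $[z,z']\subseteq K_{v'}$ for every vertex $v'$ of $L_z$, and that it lifts the corresponding subarc of some $J^i$. Let $e$ be an edge of $L_z$ at such a vertex $v'$. The corresponding generator is defined on all of $J^i$, so this subarc also has a lift in $K_e$ starting at $z$. By the claim, that lift is $[z,z']$. This proves the inductive step, so $L_z\subseteq L_{z'}$. If $g\in H_z$, the claim applied in $K_{gv}$ gives $g[z,z']=[z,z']$. Hence $g\in H_{z'}$.

(2) By (1), $C$ fixes $J$. The finite graphs $L_z/C$ are nested and isomorphic, so $L_z$ is a subtree $L$ independent of $z$.

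Let $v'$ be a vertex of $L$. We check that $\mathring J$ is open in $K_{v'}$. By (L2), a point of $K_{v'}$ close to a point of $\mathring J$ has the form $kz$, with $z\in\mathring J$ and $k\in G_{v'}$. The midpoint $m$ of $[z,kz]$ lies in $\mathring J$, and it is fixed by $k$. So $k\in H_m=C$, and $kz=z$.

If $e$ is an edge at $v'$ which is not in $L$, then $K_e$, and therefore $\overline K_e$, is disjoint from $\mathring J$. So $[z,v]$ has support $L$, and there are only two directions at this point. Finally, if $g[z',v]=[z,v]$ with $z,z'\in\mathring J$, then $z$ and $z'$ project to the same $X$-orbit. Thus $z=z'$ and $g\in H_z=C$.
\end{proof}

\section{Very small trees are in the closure of $\D$}\label{sec-approx}

\subsection{Weighted approximations}

A \emph{weighted tree} is a tree $R\in\Sc$ in which every edge has a positive \emph{length} and a real \emph{weight}, both $G$-invariant. Weights may be zero or negative. For vertices $p,q$, we let $\dd(p,q)\in\R^2$ be the pair formed by the total length and the total weight of $[p,q]$. We write
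$$(a_n,b_n)\Rightarrow r$$
if $a_n$ converges to $r$ and $b_n=r$ for all large $n$. A \emph{marked point} in a $G$-tree is a point together with a peripheral subgroup that fixes it.

\begin{de}
A $G$-tree $T$ in which peripheral subgroups are elliptic is \emph{approximable} if, for every finite family of marked points $(z^i,P^i)$, there are weighted trees $R_n$ and vertices $z^i_n\in R_n$ fixed by $P^i$ such that
$$\dd(z^i_n,gz^j_n)\Rightarrow d_T(z^i,gz^j)\qquad\text{for all }i,j\text{ and all }g\in G.$$
\end{de}

As $G$ is countable, it is equivalent to find, for every finite $F\subseteq G$ and every $\epsilon>0$, one weighted tree in which, for $g\in F$, the weights are exact and the lengths are correct up to $\epsilon$.

For nonperipheral $g$, let $\btau_n(g)=\dd(z_n,g^2z_n)-\dd(z_n,gz_n)$. This is the length and the weight of a fundamental domain of the axis of $g$ in $R_n$. Put $\btau_n(g)=0$ for peripheral $g$. By \eqref{eq-length},
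\begin{equation}\label{eq-tau}
\btau_n(g)\Rightarrow\|g\|_T\qquad\text{for all }g\in G.
\end{equation}

Given such trees $R_n$, we say that $(z_n)$ is an \emph{approximant} of $z$ if $z_n$ and $z$ are obtained from translates of the marked points by the same finite sequence of operations, each of which takes the median of three points. For example, the projection of $z_n$ to the axis of a nonperipheral element $c$ is the median of $c^{-1}z_n$, $z_n$ and $cz_n$.

\begin{lemma}\label{lem-median}
Any two approximants satisfy $\dd(z_n,z'_n)\Rightarrow d_T(z,z')$.
\end{lemma}

\begin{proof}
Let $m_n$ be the median of $p_n,q_n,r_n$. Then $\dd(z_n,m_n)$ is the one with largest first coordinate among the Gromov product $\frac12(\dd(z_n,p_n)+\dd(z_n,q_n)-\dd(p_n,q_n))$ and its two analogues. In $T$, the distance $d(z,m)$ is the largest of the three corresponding numbers. For large $n$, a pair that achieves the maximum in $R_n$ also achieves it in $T$. The lemma follows by induction on the number of medians.
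\end{proof}

\subsection{Reduction lemmas}

We describe two operations that preserve approximability. Let $T$ be a $G$-tree, and let $I=[x,y]$ be an arc fixed by a group $C\in\A$. Assume that $\mathring I$ contains no branch point and is disjoint from $g\mathring I$ for all $g\notin C$. The components of $T\smallsetminus G\mathring I$ are then the vertices of a simplicial tree $\Gamma$, whose edges are the translates of $I$. Let $x'$ be a point fixed by $C$ in the component of $x$. Let $T'$ be the $G$-tree obtained from the disjoint union of the components by identifying $gy$ with $gx'$ for all $g\in G$. We say that $T'$ is obtained by \emph{sliding} $I$ to $x'$.

\begin{lemma}\label{lem-slide}
If $T$ is approximable, then so is $T'$.
\end{lemma}

\begin{proof}
Every peripheral subgroup fixes a point in some component, so it is elliptic in $\Gamma$ and in $T'$. Let $(z,P)$ be a marked point of $T'$. The components that contain $z$ span a $P$-invariant subtree of $\Gamma$, so $P$ preserves one of them. Thus $(z,P)$ comes from a marked point of $T$ in a $P$-invariant component.

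Approximate $T$ by trees $R_n$, using these marked points together with $(x',C)$ and $(y,C)$. Let $G$ act diagonally on $V(\Gamma)\times R_n$. Let $Y$ and $Y'$ be the components of $x$ and $y$. For each coset $gC$, add an edge of length $1/n$ and weight $0$ from $(gY,gx'_n)$ to $(gY',gy_n)$. The resulting tree $R'_n$ belongs to $\Sc$.

A distance in $T'$ between translates of marked points is a finite sum, along a path of $\Gamma$, of distances in $T$ between translates of marked points. The corresponding value of $\dd$ in $R'_n$ is the analogous sum, plus $(k/n,0)$ where $k$ is the length of the path. So the trees $R'_n$ approximate $T'$.
\end{proof}

Now let $c$ be a nonperipheral element such that $E^+(c)$ contains an edge stabilizer of $S$. Let $x\in T$ be a point fixed by $E^+(c)$, and assume that $\Fix(c)$ contains at most one direction at $x$. Let $T^+$ be obtained by attaching a new arc of length $\delta$ at $gx$, for each coset $gE^+(c)$. We say that $T^+$ is obtained by \emph{grafting}.

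\begin{lemma}\label{lem-graft}
If $T$ is approximable, then so is $T^+$.
\end{lemma}

\begin{proof}
Let $y(s)$, for $0<s\le\delta$, be the point at distance $s$ from $x$ on the arc associated to the coset $E^+(c)$. We may assume that each marked point is either in $T$ or of the form $y(s)$. In the latter case its group lies in $E^0(c)$. Approximate $T$ by trees $R_n$. Include $x$ among the marked points, as well as some $x'\in\Fix(c)\smallsetminus\{x\}$ if there is one.

Let $A_n$ be the axis of $c$ in $R_n$. We have $\btau_n(c)\Rightarrow0$. If $z_n$ is an approximant of $z$ and $p_n$ is its projection to $A_n$, then $\dd(z_n,cz_n)=\btau_n(c)+2\dd(z_n,p_n)$ and $\dd(p_n,cp_n)=\btau_n(c)$. So $p_n$ is an approximant of the projection $p$ of $z$ to $\Fix(c)$. In particular, we can use approximants $x_n$ and $x'_n$ that lie on $A_n$.

Orient $A_n$ from $x'_n$ to $x_n$, or arbitrarily if there is no $x'$. For a vertex $a\in A_n$, let $\tv(a)=\pm\dd(x_n,a)$ be its signed coordinate. Since $\Fix(c)$ has at most one direction at $x$, every approximant $p_n\in A_n$ of a point $p$ satisfies
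$$\tv(p_n)\Rightarrow-d(p,x).$$

For each of the finitely many values of $s$, choose a point $y_n(s)\in A_n$ at signed distance within $1/n$ of $s$ from $x_n$. Take these points in the interiors of edges and in distinct orbits, and subdivide $R_n$ along their orbits. We are free to distribute the weight of an old edge among its pieces, and we do so in such a way that $\tv(y_n(s))\Rightarrow s$. The vertex $y_n(s)$ is fixed by $E^0(c)$.

It remains to check distances. With $z$ and $p$ as above,
\begin{equation}\label{eq-graft}
\dd(y_n(s),z_n)\Rightarrow s+d(x,p)+d(p,z)=s+d(x,z),
\end{equation}
as required. We now compute $\dd(y_n(s),hy_n(s'))$ for $h\in G$. If $h\in E^+(c)$, then $\tv(hy_n(s'))\Rightarrow s'$, and the limit is $|s-s'|$. If $h\in E(c)\smallsetminus E^+(c)$, then $\tv(hy_n(s'))\Rightarrow-d(x,hx)-s'$, and the limit is $s+d(x,hx)+s'$.

Finally let $h\notin E(c)$. By Lemma \ref{lem-end}, the axes of $c$ and $hch^{-1}$ in $S$ have no common end. So the commutator of $c^m$ and $hc^mh^{-1}$ is nonperipheral for some $m\geq1$. It is hyperbolic in $R_n$, so the projection of $hA_n$ to $A_n$ has length less than $2m\|c\|_{R_n}$. Let $p_n$ be the projection of $hx_n$ to $A_n$. It is an approximant of the projection $p$ of $hx$ to $\Fix(c)$, and so are $c^{2m}p_n$ and $c^{-2m}p_n$. For large $n$, one of these two points lies between the projection of $hA_n$ and $y_n(s)$, hence on $[y_n(s),hy_n(s')]$. Applying \eqref{eq-graft} twice gives
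$$\dd(y_n(s),hy_n(s'))\Rightarrow s+d(x,p)+d(p,hx)+s'=s+d(x,hx)+s'.$$
In all three cases the limit is the distance from $y(s)$ to $hy(s')$ in $T^+$.
\end{proof}

\subsection{Approximating geometric trees}

\begin{prop}\label{prop-geom}
Let $T$ be a minimal very small tree, and let $\Sigma$ be a band system in $T$. Then $T_\Sigma$ is approximable.
\end{prop}

The system $\Sigma$ is obtained by finitely many widenings from a system in which $K_e=\{x_e\}$ for all $e$. By connectedness of $[0,\tau]$, the proposition follows from the next three lemmas. Note that a peripheral subgroup fixing a point of $T_\Sigma$ fixes a vertex of its support. So every marked point has the form $([z,v],P)$ with $P\subseteq G_v\cap G_z$.

\begin{lemma}
If $K_e=\{x_e\}$ for all edges $e$, then $T_\Sigma$ is approximable.
\end{lemma}

\begin{proof}
Fix marked points and a finite set $F\subseteq G$. Each of the finitely many relevant distances is a sum of distances between points $a,b$ of a common $\overline K_v$, which are translates of marked points or of points $x_e$. Let $Z$ be a finite set of heights. We take it to contain $0$, the heights in $\overline K_v$ of the marked points and of the points $x_e$, and the heights of the medians of these triples $a,b,x_v$.

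Build a tree $R$ whose vertices are the pairs $(z,v)$, where $z\in\overline K_v$ has height in $Z$. Join each $(z,v)$ with $z\ne x_v$ to the next vertex towards $x_v$, by an edge whose length and weight both equal the difference of heights. For each edge $e=uv$ of $S$, join $(x_e,u)$ to $(x_e,v)$ by an edge of very small length and of weight $0$. By Lemma \ref{lem-vs}(2), we have $R\in\Sc$. This is the required weighted tree.
\end{proof}

\begin{lemma}
Let $(\Sigma_t)$ be a widening and let $t_0>0$. If $T_t$ is approximable for all $t<t_0$, then so is $T_{t_0}$.
\end{lemma}

\begin{proof}
Fix marked points $([z^i,v^i],P^i)$ of $T_{t_0}$ and a finite set $F\subseteq G$. The same pairs define marked points in every $T_t$. By Lemma \ref{lem-pl}, for $t<t_0$ close to $t_0$, the finitely many relevant distances in $T_t$ have the form $a+k(t_0-t)$, where $k\in\mathbb{Z}$ and $a$ is the corresponding distance in $T_{t_0}$. Choose $t$ so that $t_0-t$ is very small and is not in the $\Q$-span of these numbers $a$. Let $\lambda:\R\to\R$ be a $\Q$-linear map that fixes them and sends $t_0-t$ to $0$. Take a weighted tree approximating $T_t$, keep its lengths, and apply $\lambda$ to its weights. The result approximates $T_{t_0}$.
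\end{proof}

\begin{lemma}
Let $(\Sigma_t)$ be a widening and let $t<\tau$. If $T_t$ is approximable, then so is $T_{t+\delta}$ for all sufficiently small $\delta>0$.
\end{lemma}

\begin{proof}
Let $e=uv$ be the widened edge, let $p=y(t)$, and let $J=[p,q]$ with $q=y(t+\delta)$. We will shorten $J$ several times, and every property that we obtain passes to initial segments of $J$. The trees $K_s$, the leaves and the system $X$ are those of $\Sigma_t$.

If $K_e$ contains an initial segment of $J$, then $T_{t+\delta}=T_t$ for small $\delta$. So we assume that $J\cap\overline K_e=\{p\}$. By Lemma \ref{lem-vs}(3), we may assume that $C=G_e\cap G_z\in\A$ does not depend on $z\in J\smallsetminus\{p\}$. The arcs $J_u=[J,u]$ and $J_v=[J,v]$ of $T_t$ have the same origin $x$, and are fixed by $C$. Any equivariant $1$-Lipschitz map on $T_t$ that identifies them factors through $T_{t+\delta}$.

We may also assume that $\mathring J$ maps injectively into one interval of the decomposition of Theorem \ref{theo-glp}, both as a subset of $K_u$ and as a subset of $K_v$. We say that $u$ (or $v$) is of \emph{minimal type} or of \emph{finite type} accordingly.

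\medskip
\noindent\emph{Step 1: one of $u,v$ is of finite type.}
Otherwise, let $U$ and $U'$ be the two minimal components, which may coincide. Up to subdividing generators, the system of isometries of $\Sigma_{t+\delta}$ is obtained from $X$ by adding a generator of length $\delta$ from $U$ to $U'$. So $U\cup U'$ is a minimal component of the new system, up to a finite set. Lemma \ref{lem-minimal}(4), applied to both systems, gives $\delta=0$, a contradiction.

\medskip
\noindent\emph{Step 2: up to exchanging $u$ and $v$, we may assume that $u$ is of finite type and that $H(z,u)=C$ for all $z\in\mathring J$.}
Shorten $J$ so that Lemma \ref{lem-family} applies at each endpoint of $e$ of finite type. Choose $z_0\in\mathring J$, and let $Q$ be the stabilizer of $[z_0,q]$ in $T$. We first arrange that $u$ is of finite type and that $Q$ fixes a vertex or an end of $S$ on the $v$-side of $e$.

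Since $T$ is very small, $Q$ fixes a vertex or an end. If both $u$ and $v$ are of finite type, it suffices to exchange them if necessary. Otherwise, name them so that $v$ is of minimal type. By Lemma \ref{lem-minimal}(1), $\mathring J$ is stable and $Q$ fixes a vertex $a$ of $S$. By (L3), there are distinct points $z,z'\in\mathring J$ and an element $g$ such that $gz'=z$, $gv\in L(z,v)$, and $g$ maps a subarc of $J$ into $J$. Then $g$ normalizes $Q$. Also $g\notin G_e$, because $z$ and $z'$ are at different distances from $x_e$. So $e$ and $ge$ are distinct edges that leave the subtree $L(z,v)$, and the half-trees beyond them are disjoint. Hence $a$ or $g^{-1}a$ is on the $v$-side of $e$, and both are fixed by $Q$.

By Lemma \ref{lem-family}(1), $H(z_0,u)$ is contained in $Q$. It also preserves the subtree $L(z_0,u)$, which contains $u$ and lies on the $u$-side of $e$. Therefore it fixes $e$, so $H(z_0,u)\subseteq C$. For $z\le z_0$ we get $C\subseteq H(z,u)\subseteq H(z_0,u)\subseteq C$. We replace $J$ by $[p,z_0]$.

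\medskip
\noindent\emph{Step 3: conclusion.}
By Lemma \ref{lem-family}(2), $\mathring J_u$ contains no branch point of $T_t$, and is disjoint from its translates by $G\smallsetminus C$. In particular $x\notin G\mathring J_u$, and only finitely many translates of $\mathring J_u$ meet $J_v$. After shortening $J$ once more, one of the following cases occurs.

\smallskip
\noindent\emph{Case 1: $J_v$ is disjoint from $G\mathring J_u$.}
Let $T'$ be obtained by sliding $J_u$ to the endpoint $[q,v]$ of $J_v$. There is an equivariant $1$-Lipschitz map $T_t\to T'$ which is the identity on the components of $T_t\smallsetminus G\mathring J_u$ and sends $J_u$ onto $J_v$. It factors through $T_{t+\delta}$. Conversely, the restrictions of $T_t\to T_{t+\delta}$ to the components define a $1$-Lipschitz map $T'\to T_{t+\delta}$. These maps are mutually inverse, so $T_{t+\delta}=T'$. It is approximable by Lemma \ref{lem-slide}.

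\smallskip
\noindent\emph{Case 2: $J_v=cJ_u$ for some $c\in G$ that fixes $x$.}
Then $c$ fixes $J$ in $T$. For $z\in\mathring J$, the support of $[z,v]$ contains $[v,cu]$, but contains neither $e$ nor $ce$. As $S$ has no inversions, the concatenation of $e$, $[v,cu]$ and $ce$ is a geodesic. So $c$ is nonperipheral, and its axis contains $e$. By Lemma \ref{lem-vs}, the stabilizer of $J$ in $T$ is $E^+(c)$, and it contains $C$ as well as an edge stabilizer of $S$.

In $T_t$ or $T_{t+\delta}$, the support of a point fixed by $c$ contains the axis of $c$. This has two consequences. First, $E^+(c)$ fixes $x$ in $T_t$, and fixes the image of $J_u$ in $T_{t+\delta}$. Second, the fixed points of $c$ in $T_t$ are of the form $[z,u]$ with $z\in\overline K_e\cap\Fix_T(c)$. Since $\Fix_T(c)$ is an interval containing $J$, and $J\cap\overline K_e=\{p\}$, these points lie in at most one direction at $x$.

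We can therefore graft an arc $J^+$ of length $\delta$ and stabilizer $E^+(c)$ at $x$. We then slide $J_u$ to the tip of $J^+$. The resulting tree $T'$ is approximable by Lemmas \ref{lem-graft} and \ref{lem-slide}. The map $T_t\to T'$ that sends $J_u$ onto $J^+$ identifies $J_u$ with $cJ_u$, so it factors through $T_{t+\delta}$. Its inverse is defined as in Case 1, with $J^+$ sent to the image of $J_u$. Thus $T_{t+\delta}=T'$.
\end{proof}

\begin{theo}\label{theo-approx}
Every minimal very small tree is approximable.
\end{theo}

\begin{proof}
Given marked points $(z^i,P^i)$, choose vertices $v^i$ of $S$ fixed by $P^i$. Then apply \eqref{eq-lift} and Proposition \ref{prop-geom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closure}]
Assume that $\D$ is Noetherian. By Theorem \ref{theo-approx} and \eqref{eq-tau}, the length function of a minimal very small tree is a limit of length functions of trees $R_n^{\min}\in\D$. Compactness and the converse are given by Proposition \ref{prop-limit}. Finite-dimensional deformation spaces are Noetherian by Lemma \ref{lem-chain} below, whose proof is independent of the above results.
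\end{proof}

\section{Dimension of the closure and of the boundary}\label{sec-dim}

Let $\kappa$ be the supremum of the number of orbits of natural edges of a tree in $\D$. We have $\dim\PD\ge\kappa-1$, so Theorem \ref{thm-dim} is clear if $\kappa=\infty$. \emph{In this section we assume that $\kappa$ is finite.}

\subsection{Chains of edge groups}

\begin{lemma}\label{lem-chain}
Let $H_1\subsetneq\dots\subsetneq H_m$ be groups in $\A$ that contain an edge stabilizer of $S$. Then $m\le\kappa+1$. In particular, $\D$ is Noetherian.
\end{lemma}

\begin{proof}
Call \emph{splitting} a minimal simplicial $G$-tree $\Gamma$, with edge stabilizers in $\A$, in which peripheral subgroups are elliptic. Replace each vertex of $\Gamma$ by a copy of $S$, and attach each edge equivariantly at vertices fixed by its stabilizer. This gives a tree of $\Sc$ whose minimal subtree collapses onto $\Gamma$. So $\Gamma$ has at most $\kappa$ orbits of natural edges. From now on, let $\Gamma$ be a splitting with one orbit of edges.

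(i) \emph{If $v$ is an endpoint of an edge $e$, and $G_e\subseteq H_1\subsetneq\dots\subsetneq H_m\subseteq G_v$ with $H_i\in\A$, then $m\le\kappa+1$.} In the graph of groups, insert between $v$ and $e$ a path of edges with groups $H_{m-1},\dots,H_1$. The far vertex of each new edge carries the same group as the edge. We get a splitting with at least $m-1$ orbits of natural edges.

(ii) \emph{No edge stabilizer of $\Gamma$ is properly contained in another.} Otherwise, by following the path between the two edges, we find edges $e$ and $ge$ with a common vertex $v$ and $G_e\subsetneq G_{ge}$. The groups $C_i=g^iG_eg^{-i}$ form an infinite increasing chain in $\A$, so $gv\ne v$ by (i). Thus $G$ is an HNN extension of $G_v$, whose stable letter $g$ conjugates $C_0$ to $C_1$. If $G_v=C_1$, then $\Gamma$ belongs to $\D$ and has a fixed end, which contradicts irreducibility. If $G_v\neq C_1$, then $G=G_v\ast_{C_1}\langle C_1,g\rangle$ is a splitting that contradicts (i).

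Now let $e$ be an edge of $S$ with $G_e\subseteq H_1$. Let $\Gamma$ be obtained by collapsing all other orbits of edges, and let $v\in\Gamma$ be a vertex fixed by $H_m$. By (ii), the last edge of the path that starts with $e$ and ends at $v$ has stabilizer $G_e$. So (i) applies.
\end{proof}

\subsection{Bounding $\Q$-ranks}

The \emph{$\Q$-rank} of a $G$-tree is the dimension of the $\Q$-vector space spanned by its translation lengths.

\begin{prop}\label{prop-rank}
Every approximable tree has $\Q$-rank at most $\kappa$.
\end{prop}

\begin{proof}
By \eqref{eq-tau}, for large $n$, any given finite set of translation lengths consists of integer combinations of the weights of the natural edges of $R_n^{\min}$. There are at most $\kappa$ such weights.
\end{proof}

\begin{prop}\label{prop-top}
A minimal very small tree $T$ of $\Q$-rank $\kappa$ belongs to $\D$.
\end{prop}

\begin{proof}
Let $V\subseteq\R$ be the $\Q$-span of the translation lengths, and let $(R_n)$ approximate $T$. For large $n$, the weights of the orbits of natural edges of $R_n^{\min}$ form a basis of $V$. Let $\mu_n:\R\to\R$ be the $\Q$-linear map that sends each of these weights to the length of the same edge, and is the identity on a fixed complement of $V$. By \eqref{eq-tau}, for each $g$ we have
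$$\mu_n(\|g\|_T)=\|g\|_{R_n}\qquad\text{for all large }n.$$
In particular, all nonperipheral elements are hyperbolic in $T$. Moreover, $\mu_n$ converges pointwise to the identity, so it preserves the sign of any given real number for large $n$.

\medskip
\noindent\emph{Step 1: one can associate points $z_n\in R_n$ to every $z\in T$ so that, for all $z,z'\in T$ and $g\in G$, we have $d(z_n,gz'_n)=\mu_n(d(z,gz'))$ for all large $n$.}
Choose two hyperbolic elements with disjoint axes in $T$. Let $b$ be the point of the first axis closest to the second. For large $n$ the axes are disjoint in $R_n$, and we define $b_n$ in the same way. Then $b_n$ is a natural vertex of $R_n^{\min}$. It is an approximant of $b$, because it is obtained from a marked point by two projections to axes. So the formula holds for $z=z'=b$, by Lemma \ref{lem-median}.

By minimality, any $z\in T$ lies on a segment $[hb,h'b]$, at some distance $r$ from $hb$. Let $z_n$ be the point of $[hb_n,h'b_n]$ at distance $\mu_n(r)$ from $hb_n$. For every point $a$, we have
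$$d(a,z)=\max\{d(a,hb)-r,\ d(a,h'b)-d(hb,h'b)+r\},$$
and similarly in $R_n$. Using this twice proves the formula.

\medskip
\noindent\emph{Step 2: for every band system in $T$, all orbits of $X$ are finite.}
Otherwise there is a minimal component. We use the notation of Lemma \ref{lem-minimal}, and apply Step 1 to the endpoints of the arcs $I_k$ and $B_j$. For large $n$, we get open arcs $I_{k,n}$ and $B_{j,n}$ in $R_n$. They satisfy the same inclusions $g_j^\pm B_{j,n}\subseteq I_{k,n}$, and two arcs $g_j^\pm B_{j,n}$ in the same $I_{k,n}$ meet only if the corresponding arcs of $I_k$ do. Also $\sum_j|B_{j,n}|=\sum_k|I_{k,n}|$, by linearity of $\mu_n$.

These arcs define a system of isometries on the disjoint union of the $I_{k,n}$. Its orbits are finite, because $R_n$ is simplicial. If every orbit graph were a tree, each would have fewer edges than vertices, and integrating would give $\sum_j|B_{j,n}|<\sum_k|I_{k,n}|$. So some orbit graph contains a cycle. The corresponding element of $G$ fixes a point of $R_n$, but it is nonperipheral by Lemma \ref{lem-minimal}(3). This is a contradiction.

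\medskip
\noindent\emph{Step 3: $T$ is the minimal subtree of some $T_\Sigma$.}
Let $F\subseteq G$ be a finite set whose translation lengths span $V$. By \eqref{eq-length} and \eqref{eq-lift}, we can choose $\Sigma$ so that the elements of $F$ have the same lengths in $T_\Sigma$ as in $T$. The same is then true for all $\Sigma'\supseteq\Sigma$. By Propositions \ref{prop-geom} and \ref{prop-rank}, all translation lengths of $T_{\Sigma'}$ lie in the countable set $V$.

Translation lengths vary continuously along widenings, so they are constant along those that start from such a system $\Sigma'$. By \eqref{eq-dist}, enlarging the trees $K_v$ does not change them either. So all the trees $T_{\Sigma'}$ have the same length function, which is that of $T$ by \eqref{eq-lift}.

\medskip
\noindent\emph{Step 4: conclusion.}
We first show that $G_s\cap G_z$ takes finitely many values as $z$ moves along a segment issuing from $x_s$. By Lemma \ref{lem-vs}(1), it suffices to consider a subarc fixed by an edge stabilizer of $S$. Let $z_0$ be its lowest point, and let $z_1,\dots,z_m$ be higher and higher points on it with distinct stabilizers in $G_s$. The stabilizers of the arcs $[z_0,z_i]$ then decrease strictly, and they lie in $\A$ for $i\geq2$. So $m\le\kappa+2$ by Lemma \ref{lem-chain}.

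Let $\sigma$ and $\sigma'$ be two of the segments defining $K_s$. Suppose that $g\sigma'$ and $g'\sigma'$, with $g,g'\in G_s$, branch off $\sigma$ at heights $r<r'$. Then $gg'^{-1}$ fixes $\sigma$ exactly up to height $r$. Hence $\sigma$ contains finitely many branch points of $K_s$, and $K_s$ is a simplicial tree with finitely many $G_s$-orbits of edges. By Step 2, a finite equivariant subdivision makes all inclusions $K_e\subseteq K_v$ simplicial. So $T_\Sigma$ is simplicial, and so is $T$.

All elliptic elements of $T$ are peripheral, so its edge stabilizers lie in $\A$. A vertex stabilizer of $T$ consists of peripheral elements and contains an edge stabilizer of $S$. If it were not peripheral, it would fix an end of $S$, and would be the union of a strictly increasing sequence of pointwise stabilizers of rays. This is excluded by the chain condition. Hence $T\in\D$.
\end{proof}

\subsection{Simplices in the boundary}

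\begin{prop}\label{prop-simplex}
If $\kappa\ge2$, there is a minimal simplicial very small tree outside $\D$ with at least $\kappa-2$ orbits of natural edges. There is one with $\kappa-1$ orbits if $\A$ consists of all peripheral subgroups, or of the trivial group only.
\end{prop}

\begin{proof}
Let $R\in\D$ have $\kappa$ orbits of edges, with all vertices natural. Let $\Lambda$ be a minimal subgraph of $R/G$ whose preimage contains an axis, and let $m$ be its number of edges. Call a segment of $R$ \emph{tight} if neither of its endpoints has the same stabilizer as the adjacent edge of the segment. The orbit of a tight segment contains an axis, so tight segments over $\Lambda$ have at least $m$ edges.

We claim that $\Lambda$ lifts to a segment $e_1\cdots e_m$, with vertices $v_0,\dots,v_m$, of one of two kinds. Either this segment is tight, or $\Lambda$ is a circle and all edges and vertices of the segment have the same stabilizer.

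If $\Lambda$ is a tree, lift it to $R$. By Helly's property, two of its vertex groups have disjoint fixed point sets. The bridge between these sets is tight, so it projects onto $\Lambda$. Otherwise $\Lambda$ is a circle, and we lift it to a periodic line. If the stabilizers along this line are not all equal, then they are not monotone, by the chain condition. So the line contains a tight segment with at most $m$ edges. This proves the claim.

In the tight case, no proper subsegment is tight. So in both cases, the edges $e_i$ and the vertices $v_1,\dots,v_{m-1}$ all have the same stabilizer $C$. Put $k=m-1$ in the tight case, and $k=m$ in the other. Each of $v_1,\dots,v_k$ is natural, so it is the origin of an edge $f_i$ that is not over $\Lambda$. We have $G_{f_i}\subseteq C$, and the $f_i$ lie in distinct orbits of oriented edges.

Collapse $\Lambda$ to a vertex $x$, whose group $H$ is nonperipheral. If $k\ge2$, attach at $x$ a new path of $k-1$ edges, with successive new vertices $p_1,\dots,p_{k-1}$ and with all groups equal to $C$. Move the origin of $f_i$ to $p_{\min\{i,k-1\}}$. We obtain a minimal very small tree outside $\D$, all of whose vertices are natural. It has $\kappa-2$ orbits of edges in the tight case with $m\geq2$, and $\kappa-1$ otherwise.

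In the tight case with $m\geq2$, we gain one more edge from a group $B$ with $C\subsetneq B\subsetneq H$. Namely, we join $x$ to a new vertex with group $B$ by an edge with group $B$, and attach the path (or $f_1$, if $k=1$) at this vertex instead of $x$. If $\A$ contains all peripheral subgroups, take $B=G_{v_0}$. If $\A=\{1\}$, take $B=E^+(c)$ for a nonperipheral $c\in H$. Then $c$ fixes one or two edges, and the tree is again very small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
Gaboriau and Levitt proved that the projective length functions of $\Q$-rank at most $k$ form a space of dimension at most $k-1$ \cite[Proposition V.1]{GL95}; see also \cite[Section 4.2]{Hor17} for countable groups. By Lemma \ref{lem-chain}, Proposition \ref{prop-limit}, Theorem \ref{theo-approx} and Proposition \ref{prop-rank},
$$\kappa-1\le\dim\PD\le\dim\overline{\PD}\le\kappa-1.$$
So $n=\kappa-1$. By Proposition \ref{prop-top}, the boundary has dimension at most $n-1$; in particular, it is empty if $\kappa=1$. The lower bounds come from Proposition \ref{prop-simplex} and Theorem \ref{thm-closure}, by varying edge lengths. The value $n-2$ is attained in Example \ref{ex-codim}.
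\end{proof}

\section{Two examples and an application}\label{sec-ex}

\begin{ex}[The chain condition cannot be dropped]\label{ex-ascending}
Let $B=\langle a,c\mid cac^{-1}=a^2\rangle$ and $G=B\ast\langle b\rangle$. Let $Y_n$ be the Bass--Serre tree of $B$, with edges of length $1/n$. Let $o\in Y_n$ be the vertex with stabilizer $\langle a\rangle$, and let $o_n$ be the vertex at distance $1$ from $o$ towards the end fixed by $B$. Form a $G$-tree $R_n$ from copies of $Y_n$ indexed by $G/B$, by joining $go_n$ to $gbo$ with an edge of length $1$ for every $g\in G$. All the trees $R_n$ lie in the deformation space of $S=R_1$, where $\A$ consists of all peripheral subgroups.

Each element of $B$ moves $o$ and $o_n$ by $O(1/n)$. So $R_n$ converges to a minimal irreducible simplicial tree, whose quotient is a circle made of two edges with groups $B$ and $\{1\}$. The group $B$ is not peripheral and preserves no line of $S$. The limit is therefore not very small.
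\end{ex}

\begin{ex}[A boundary of codimension $2$]\label{ex-codim}
Let $G$ be the amalgam of three copies $A_1,A_2,A_3$ of the symmetric group on three letters over a common subgroup $C$ of order $2$. Let $S$ be the Bass--Serre tree of the corresponding tripod of groups, and let $\A$ consist of the conjugates of $C$ and the trivial group. The fixed point set of $C$ in $S$ is a finite tripod, so $C$ is its own normalizer and lies in no $E^+(c)$.

Let $T$ be a nontrivial minimal very small tree. By Lemma \ref{lem-vs}(1), every arc of $T$ contains a subarc whose stabilizer is a conjugate of $C$. So $A_i$ fixes a unique point $x_i$. The convex hull $Y$ of $x_1,x_2,x_3$ is fixed by $C$, and shares no arc with $gY$ when $g\notin C$. Give the edges of $S$ the lengths of the legs of $Y$, collapsing those of length $0$. The natural map from this tree to $T$ is locally injective, hence an isometry.

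Thus $\overline{\PD}$ is a closed triangle. Collapsing one orbit of edges of $S$ does not leave $\D$, but collapsing two does. So $\PD$ has dimension $2$, and its boundary consists of three points.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor-fixed}]
A tree $T\in\overline{CV_N}$ is fixed by $\Phi$ if and only if the action of $F_N$ extends to $G$, and the extension is then unique. Since $G$ is virtually free, it acts properly and cocompactly on a tree. The fixed point set of $\Phi$ in $CV_N$ is the corresponding space $\PD$, where $\A$ consists of all finite subgroups. The topologies agree because $\|g\|=\|g^{|\Phi|}\|/|\Phi|$, and $\D$ is Noetherian because finite subgroups have bounded order.

For nontrivial $c\in F_N$, the group $E^+(c)$ is the centralizer of $c$, since $F_N$ is normal in $G$ and acts freely on $S$. Subgroups of $G$ that meet $F_N$ trivially are finite. Hence the condition in the statement says precisely that $T$ is a very small $G$-tree, and Theorem \ref{thm-closure} applies.

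Suppose that $\Phi$ has odd order, and that $c$ fixes an arc of $T$. The stabilizer of this arc normalizes the cyclic group $Z=E(c)\cap F_N$, so it lies in $E(c)$. The group $Z$ has odd index in $E(c)$, preserves the orientation of the axis, and acts trivially on the interval $\Fix(c)$. So $E(c)=E^+(c)$, and this group acts trivially on $\Fix(c)$. The condition therefore holds.

Finally, let $a,b,a_3,\dots,a_N$ be a basis of $F_N$. Let $\sigma$ be the automorphism that inverts $a$ and fixes the other basis elements. Let $T$ be the tree of the HNN extension of $\langle a,bab^{-1},a_3,\dots,a_N\rangle$ over $\langle a\rangle$, with stable letter $b$. This is a very small $F_N$-tree, and it is $\sigma$-invariant. The element $\sigma$ fixes the edge stabilized by $a$, but does not commute with $a$. So the condition fails.
\end{proof}

\end{document}
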